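# Expected Capacity and the Broadcast Channel: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the theorem of Effros, Goldsmith and Liang that the *expected capacity* of a composite channel with receiver side information is the largest weighted sum rate of an associated broadcast channel. The original proof constructs a code of each kind from a code of the other kind. Once every bit is labeled by the set of states that decode it, the two kinds of code coincide, and the theorem reduces to one counting identity and one two-sided error bound. The original argument also takes the fraction of bits with each label to be independent of the blocklength. We show that the theorem is false for general channels without this convention, and that the convention can be dropped for stationary components without input memory. For memoryless components we also treat arbitrary state spaces, with no discretization.

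**Index Terms.** Composite channel, expected capacity, broadcast strategy, receiver side information, optimistic capacity.

## I. Introduction

The capacity of a channel depends on what the receiver is required to recover. If the channel is drawn at random and then held fixed, requiring the whole message in every state ties the rate to the worst state [2], [3]. Cover proposed treating the possible states as the receivers of a broadcast channel (BC), so that better states decode more [4]. Shamai and Steiner developed this strategy for slowly fading channels [5], and Effros and Goldsmith defined the best average decoded rate as the *expected capacity* $C^e$ [6]. Verdú and Shamai studied the related variable-to-fixed capacity [7]. See [8] for a survey.

The focus of this paper is the theorem of Effros, Goldsmith and Liang that the broadcast strategy is optimal [1, Theorem 1]. It states that, if the channel state determines which bits are decoded, then $C^e=B$, where

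$$
B=\sup_{(R_p)\in\mathcal C_{\rm BC}}\ \sum_p P_S(p)\,R_p. \tag{1}
$$

Here $R_p$ is the rate of the message addressed to the set of states $p$, and $P_S(p)$ is the probability of that set. The only proof we know is that of [1, Appendix C]. It gives two code mappings, each with its own index sets, encoder, decoders and error analysis, and concludes with an $\epsilon$-approximation.

Our proof replaces both mappings by a single identification and treats the two directions together. Grouping bits by the states that decode them is an idea of [1], so the proof is a simplification of theirs rather than an independent one. It uses none of their results and no coding theorem.

The short form also exposes a convention. In [1], the number of bits decoded by exactly the states in $p$ is written $nR_p$, with $R_p$ independent of the blocklength $n$. The definition of $C^e$ does not guarantee this. We first prove the theorem for arbitrary channels under that convention, which is all that the original argument establishes. We then determine by a lemma and two examples whether it can be removed. The issue is the difference between good codes at all large blocklengths and good codes at infinitely many, which is familiar from *optimistic capacity* [9], [10].

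Section II gives the definitions. Section III contains the short proof and its two extensions. Section IV presents the counterexamples, and Section V concludes. The appendices support only the extensions and the examples.

## II. Background

A *composite channel* has a finite state set $\mathcal S$, a state distribution $P_S$, and for each state $s$ a sequence of conditional distributions $W_s^n$ from $\mathcal X^n$ to $\mathcal Y^n$. The alphabets and distributions are arbitrary. The state $S$ is drawn once and revealed only to the receiver.

Information bits are uniform and independent of each other and of $S$. The phrase "$nR$ bits" means an integer number $nR+o(n)$ of bits. Logarithms are binary, and $h$ is the binary entropy function.

**Definition 1 (Expected Capacity).** An *expected-rate code* of length $n$ consists of:

- an encoder $f_n$ mapping $nR_t$ bits to $\mathcal X^n$;
- for each state $s$, a fixed set $\mathcal I_{n,s}$ of $nr_s$ bit positions, and a decoder $g_{n,s}$ that estimates those bits.

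Let $P_e^{(n,s)}$ be the probability that $g_{n,s}$ gets some bit wrong over $W_s^n$, and let $\bar P_e^{(n)}=\mathbb E P_e^{(n,S)}$. The rate $\mathbb E r_S$ is achievable if there is a sequence of such codes with $\bar P_e^{(n)}\to0$. The supremum of the achievable rates is $C^e$.

Fixing $\mathcal I_{n,s}$ in advance is the hypothesis of [1] that the state determines the decoded bits.

**Definition 2 (Broadcast Capacity Region).** A *broadcast code* of length $n$ encodes one message of $nR_p$ bits for each nonempty $p\subseteq\mathcal S$. Receiver $s$ observes the output of $W_s^n$ and estimates the messages with $p\ni s$. Let $P_{\rm BC}^{(n)}$ be the probability that some receiver errs. The vector $(R_p)$ is achievable if there is a sequence of such codes with $P_{\rm BC}^{(n)}\to0$. The closed convex hull of the achievable vectors is $\mathcal C_{\rm BC}$.

The joint law of the receivers' outputs may be arbitrary.

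**Definition 3 (Audience).** The *audience* of bit $i$ in an expected-rate code is $A_i=\{s:i\in\mathcal I_{n,s}\}$. Let $k_{n,p}$ be the number of bits with audience $p$. A sequence of codes is *steady* if $k_{n,p}/n$ converges for every $p$.

Steadiness is the convention described in Section I.

**Definition 4 (Stationarity without Input Memory).** A component $W_s$ is *stationary without input memory* if, for all $N\ge j+n$ and all $x^N$, the outputs $Y_{j+1},\dots,Y_{j+n}$ under $W_s^N(\cdot\mid x^N)$ have law $W_s^n(\cdot\mid x_{j+1},\dots,x_{j+n})$.

This class contains the memoryless channels and the channels with stationary additive noise, such as the Gilbert–Elliott channel in steady state. Ergodicity is not required.

## III. Expected Capacity

**Theorem 1.** *The equality $C^e=B$ holds in each of the following cases:*

*(a) the components are arbitrary, and the code sequences in Definition 1 are steady, as in the proof in [1];*

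*(b) the components are stationary without input memory, and the code sequences are unrestricted.*

The second form of the formula in [1], with objective $\sum_sP_S(s)\sum_{p\ni s}R_p$, is (1) with the order of summation reversed.

**Proof of (a).**

*Codes:* A broadcast code is an expected-rate code in which the bits of message $p$ have audience $p$. Conversely, take an expected-rate code. Let the states of probability zero decode nothing, and then freeze the bits with empty audience at values minimizing $\bar P_e^{(n)}$. This preserves the expected rate and steadiness. It does not increase $\bar P_e^{(n)}$, since a minimum is at most an average. What remains is a broadcast code, whose message $p$ is the string of bits with audience $p$.

*Rates:* Counting the pairs $(i,s)$ with $s\in A_i$, each with weight $P_S(s)$, gives

$$
\mathbb E|\mathcal I_{n,S}|=\sum_i P_S(A_i)=\sum_p P_S(p)\,k_{n,p}. \tag{2}
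$$

*Errors:* Let $\mu$ be the smallest positive state probability. Then

$$
\bar P_e^{(n)}\le P_{\rm BC}^{(n)}\le \bar P_e^{(n)}/\mu. \tag{3}
$$

The first inequality holds for every broadcast code, because each $P_e^{(n,s)}\le P_{\rm BC}^{(n)}$. The second is the union bound, valid once the states of probability zero decode nothing.

By (2) and (3), the rates achieved by steady sequences are exactly the values of $\sum_pP_S(p)R_p$ at achievable vectors $(R_p)$. A linear function has the same supremum on a set as on its closed convex hull, so $C^e=B$. ∎

If a sequence is not steady, its broadcast rates converge only along a subsequence. The following lemma supplies the missing blocklengths.

**Lemma 1.** *Suppose the components are stationary without input memory. If broadcast codes with rates $(R_p)$ and $P_{\rm BC}^{(n)}\to0$ exist along an infinite set $\mathcal N$ of blocklengths, then $(R_p)\in\mathcal C_{\rm BC}$.*

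The proof, given in Appendix A, repeats one good code and corrects the few failed repetitions with an outer code. Its tools are classical: concatenation [11], Gilbert's bound [12], and a random offset [13, Ch. 6]. Kretschmann and Werner used an outer code for the same purpose on memoryless quantum channels [14].

**Proof of (b).** Part (a) gives $C^e\ge B$. Conversely, take any sequence achieving a rate $R$, and read its codes as broadcast codes as above. The vectors $(k_{n,p}/n)_p$ are bounded, so they converge along a subsequence to some $(R_p)$. By (2), $R=\sum_pP_S(p)R_p$. By (3) and Lemma 1, $(R_p)\in\mathcal C_{\rm BC}$. Hence $R\le B$. ∎

The theorem in [1] is stated for finitely many states, with a remark that discretization extends it. We prove a precise extension for memoryless components and make no claim about other infinite families.

Let $(\mathcal S,P_S)$ be any probability space, with channels, audiences and decoders measurable in $s$. Definition 1 is unchanged. A broadcast code now carries finitely many messages, addressed to nonempty measurable sets $p$. Its rates are achievable if $P_e^{(n,s)}\to0$ for every $s$, and $B$ is the supremum of $\sum_pP_S(p)R_p$ over all such sets and achievable rates. For finite $\mathcal S$ this agrees with (1), by the union bound.

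**Theorem 2.** *If every component is memoryless, then $C^e=B$ for any state space, with no restriction on the code sequences.*

The proof is given in Appendix B. The result covers the binary symmetric channel with random crossover probability studied in [1].

## IV. Examples

In this section we show that the equality can fail when neither case of Theorem 1 applies. Both examples have three equiprobable states and inputs $x_j=(a_j,b_j)\in\{0,1\}^2$. Let

$$
J=\bigcup_{u\ge1}\{j:(2u)!<j\le(2u+1)!\},\qquad J_n=|J\cap[1,n]|.
$$

Then $J_n/n\to0$ along $n=(2u)!$, and $J_n/n\to1$ along $n=(2u+1)!$.

*Example 1: Nonstationary Case.* State 1 outputs $a_j$, and state 3 outputs $(a_j,b_j)$. State 2 outputs $a_j$ if $j\in J$ and $b_j$ otherwise.

Uncoded transmission delivers $n$, $n$ and $2n$ bits in the three states without error, and the state determines which bits these are. However, the fraction of bits common to states 1 and 2 oscillates, and no fixed broadcast rate vector can follow it. Appendix C shows that

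$$
B\le1<\tfrac43\le C^e. \tag{4}
$$

*Example 2: Time-Invariant Case with Input Memory.* Let $\tau$ be the first time at which the input differs from $(0,0)$. Modify state 2 so that it outputs $a_j$ if $\tau$ is finite and $j-\tau\in J$, and $b_j$ otherwise. Define $W_s^n$ by starting from an all-zero past.

Every component is now a deterministic, causal, time-invariant map, so it takes stationary ergodic inputs to stationary ergodic input–output pairs. Sending $(1,1)$ followed by uncoded bits achieves the rate $4/3$, and (4) still holds. Thus stationarity and ergodicity in this broader sense cannot replace Definition 4.

## V. Conclusions

An expected-rate code is a broadcast code whose bits have not been sorted by audience. The theorem of [1] follows from this observation, the count (2) and the bound (3). Its convention on the audience rates cannot be omitted for general channels, but it is unnecessary for stationary components without input memory.

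## Appendix A: Proof of Lemma 1

Fix $0<\delta<1/4$. For large $N$, let $n$ be the largest element of $\mathcal N$ not exceeding $\sqrt N$, and let $L=\lfloor N/n\rfloor$. As $N\to\infty$, we have $n,L\to\infty$ and $nL/N\to1$.

Take a maximal subset of $\{0,1\}^L$ with pairwise Hamming distances greater than $2\delta L$. The balls of radius $2\delta L$ about its words cover the cube, and each has at most $2^{Lh(2\delta)}$ points. The subset therefore contains a code $\mathcal K$ of $2^\ell$ words, where $\ell=\lfloor L(1-h(2\delta))\rfloor$.

*Encoding:* Replace each bit $i$ of the length-$n$ code by $\ell$ bits with the same audience. These select a word $c_i\in\mathcal K$. Form the array with rows $c_i\oplus v_i$, where the offsets $v_i\in\{0,1\}^L$ are chosen below. Encode each of the $L$ columns by $f_n$, send the results in succession, and pad to length $N$.

*Decoding:* Receiver $s$ applies $g_{n,s}$ to each block. From each row that it estimates, it removes the offset and selects the nearest word of $\mathcal K$. It succeeds whenever it decodes at most $\delta L$ columns incorrectly.

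*Error Analysis:* Draw the offsets independently and uniformly, so that the array is uniform. By Definition 4, receiver $s$ errs on each column with probability $P_e^{(n,s)}$. By Markov's inequality, it fails with probability at most $P_e^{(n,s)}/\delta$. Hence, for some fixed choice of offsets, the probability that any receiver fails is at most

$$
\sum_sP_e^{(n,s)}/\delta\le|\mathcal S|\,P_{\rm BC}^{(n)}/\delta\to0.
$$

Message $p$ has rate $\ell k_{n,p}/N\to(1-h(2\delta))R_p$, and the construction works for all large $N$. Since $\mathcal C_{\rm BC}$ is closed, letting $\delta\to0$ proves the lemma. ∎

## Appendix B: Proof of Theorem 2

A reliable sequence of broadcast codes is a sequence of expected-rate codes, with $\bar P_e^{(n)}\to0$ by bounded convergence. Thus (2) gives $C^e\ge B$.

Conversely, take a sequence achieving a rate $R$, and fix $0<\delta<1/4$. By Markov's inequality, the set $G_n=\{s:P_e^{(n,s)}\le\delta/2\}$ has probability tending to one. No state decodes more than $nR_t+o(n)$ bits, so bounded convergence lets us fix an $n$ with

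$$
\frac1n\sum_iP_S(A_i\cap G_n)=\frac1n\,\mathbb E\big[|\mathcal I_{n,S}|\,\mathbf 1\{S\in G_n\}\big]\ge R-\delta.
$$

Apply the construction of Appendix A with this $n$ held fixed, and address row $i$ to $A_i\cap G_n$. If that set has probability zero, let $c_i$ be a fixed word carrying no message.

With random offsets the columns are independent and uniform. For $s\in G_n$, memorylessness then makes the column errors independent, each with probability at most $\delta/2$. Hoeffding's inequality [15] states that a sum of $L$ independent indicators exceeds its mean by $tL$ with probability at most $e^{-2Lt^2}$. Receiver $s$ therefore fails with probability at most $e^{-L\delta^2/2}$. States outside $G_n$ decode nothing.

Consequently, some fixed offsets give $\mathbb E P_e^{(N,S)}\le e^{-L\delta^2/2}$. These bounds are summable in $N$, so $P_e^{(N,s)}\to0$ outside a null set of states, which we delete from every audience.

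Each message-bearing row has limiting rate $(1-h(2\delta))/n$. Merging rows with equal audiences gives $B\ge(1-h(2\delta))(R-\delta)$. Now let $\delta\to0$. ∎

## Appendix C: Proof of (4)

The lower bound on $C^e$ was shown in Section IV. To bound $B$, write $Y_s$ for the length-$n$ output in state $s$. For every input distribution, both examples satisfy

$$
H(Y_1,Y_2)\le2n-J_n+o(n),\qquad H(Y_3\mid Y_1,Y_2)\le J_n+o(n). \tag{5}
$$

In Example 1, this holds because the first two outputs coincide at times in $J$ and reveal the input at all other times. In Example 2, condition on $\tau$, which costs at most $\log(n+1)$ bits. For an all-zero block both entropies vanish. For $\tau=t\le n$, the same reasoning gives the bounds $2+2(n-t)-J_{n-t}$ and $J_{n-t}$. Since $2u-J_u$ and $J_u$ are nondecreasing in $u$, (5) follows.

Let $(R_p)$ be achievable, and put $r_s=\sum_{p\ni s}R_p$. Let $M$ consist of the messages addressed to both receivers 1 and 2, and let $c$ be their total rate. These two receivers together recover messages of total rate $r_1+r_2-c$. By Fano's inequality and (5),

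$$
n(r_1+r_2-c)\le H(Y_1,Y_2)+o(n)\le2n-J_n+o(n).
$$

Taking $n=(2u+1)!$ and $u\to\infty$ gives $r_1+r_2\le1+c$.

Fano's inequality also gives

$$
I(Y_1;Y_2)\ge H(M)-H(M\mid Y_1)-H(M\mid Y_2)\ge nc-o(n).
$$

Since $H(Y_1),H(Y_2)\le n$, we have $H(Y_1,Y_2)\le2n-nc+o(n)$. Hence, by Fano's inequality at receiver 3 and (5),

$$
nr_3\le H(Y_3)+o(n)\le2n-nc+J_n+o(n).
$$

Taking $n=(2u)!$ and $u\to\infty$ gives $r_3\le2-c$.

Adding the two bounds yields $\sum_pP_S(p)R_p=(r_1+r_2+r_3)/3\le1$. This linear inequality extends to $\mathcal C_{\rm BC}$, so $B\le1$. ∎
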